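\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\app}{^{\mathrm{app}}}
\newcommand{\Us}{U^{\mathrm s}}
\newcommand{\Uf}{U^{\mathrm f}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hyperbolic systems with sonic outflow boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear hyperbolic systems, characteristic boundary, Euler
  equations, Bohm criterion, choked flow, conormal expansions}
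\subjclass[2020]{Primary: 35L50; Secondary: 35L80, 35Q31, 76H05}

\begin{abstract}
We consider quasilinear symmetrizable hyperbolic systems in a smooth
bounded domain of any dimension, under the boundary condition that no
characteristic speed point into the domain. For the Euler equations,
this is the inequality $u\cdot\nu\geq c$, known as Bohm's criterion at
an absorbing wall and as the choking condition at a free outlet. Where
equality is reached, the boundary becomes characteristic, and smooth
solutions in general cease to exist.

We prove local existence and uniqueness for smooth initial data under an
explicit nondegeneracy assumption. No compatibility conditions, symmetry,
or smallness are needed. The boundary splits into a supersonic and a sonic
part. At the latter, the solution has an expansion
\[
  U(t,x,y)\sim\sum_{k\geq0}x^{k/2}u_k(t,y),\qquad u_1\neq0,
\]
in the distance $x$ to the boundary, and all coefficients are determined by
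the trace $u_0$. For the barotropic Euler equations, the solution is unique
and $L^2$ stable among all bounded entropy solutions without vacuum.
\end{abstract}

\maketitle

\section{Introduction}

The classical theory of hyperbolic initial-boundary value problems assumes
that the number of incoming characteristics is fixed. This is so for
non-characteristic boundaries, see \textsc{Benzoni-Gavage and Serre}
\cite{BGS}, and for characteristic boundaries of constant multiplicity, see
\textsc{Majda and Osher} \cite{MO} and \textsc{Gu\`es} \cite{Gu}. For a
nonlinear system, however, this number depends on the solution. A gas that
leaves a domain at supersonic speed needs no boundary data, but nothing
keeps its normal velocity from dropping to the speed of sound. At that
moment the theory stops.

If the exterior absorbs whatever reaches it, then the outflow has to remain
at least sonic. This is the situation of a gas at an outlet into vacuum and
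of shallow water at a free overfall. It is also that of a quasineutral plasma
at a wall, where the condition is called Bohm's criterion. It is well known
in plasma physics that the criterion typically holds with equality and that
the flow then has a square root singularity at the wall, see \textsc{Allen}
\cite{Al} and \textsc{Riemann} \cite{Ri}. To our knowledge, it has been open
whether the resulting evolution problem has solutions in more than one space
dimension.

We solve this problem locally in time for nondegenerate data and for a
general class of systems. We show that a thin layer opens at the boundary,
inside of which the solution is a smooth function of the square root of the
distance. In particular, a smooth flow can be continued past the time at
which its outflow becomes sonic, provided that this happens at a non-zero
rate.

\subsection{Statement of the problem and main results}

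Let $\Omega\subset\R^{1+d}$ be a bounded $C^\infty$ domain. Near $\p\Omega$,
we use as coordinates the distance $x$ to $\p\Omega$ and the nearest point
$y\in\p\Omega$. Then $n=\nabla x$ is the inner and $\nu=-n$ the outer normal.
We consider the problem
\begin{equation}\label{ibvp}
\left\{\enspace
\begin{aligned}
  &\p_tU+\sum_jA_j(U)\p_{z_j}U=F(t,z,U), && (t,z)\in(0,T)\times\Omega,\\
  &\la(U)\leq0 && \text{on }(0,T)\times\p\Omega,\\
  &U|_{t=0}=U^0.
\end{aligned}\right.
\end{equation}
Here $U$ takes values in an open set $\mathcal O\subseteq\R^N$, and $A_j$,
$F$ are $C^\infty$ (up to $\p\Omega$). Further, $\la(U)=\Lambda(U,n)$, where
$\Lambda(U,\zeta)$ is the largest eigenvalue of
$A(U,\zeta)=\sum_j\zeta_jA_j(U)$. We assume throughout:
\begin{itemize}
\item[(\textbf{A1})] There is a smooth, symmetric, positive definite $S(U)$
  such that all $SA_j$ are symmetric.
\item[(\textbf{A2})] For $\zeta\neq0$, the eigenvalue $\Lambda(U,\zeta)$ is
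  simple and genuinely nonlinear.
\end{itemize}
Its right and left eigenvectors are normalized by $d_U\Lambda\,R=\ell R=1$.
When the argument $\zeta$ is omitted, it is $\zeta=n(y)$. Near the boundary,
the system thus reads
\[
  \cP(U):=\p_tU+A(U)\p_xU+B(U)\p_yU-F=0,\qquad
  B\p_y=\sum_{j=1}^dA(U,\nabla y_j)\p_{y_j}.
\]

\subsubsection{The result for the Euler equations}

The guiding example is
\begin{equation}\label{euler}
  \p_t\rho+\dv(\rho u)=F_0,\qquad
  \p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=F',
\end{equation}
where $U=(\rho,\rho u)$, $\rho>0$, $p'=c^2>0$, and $p''\geq0$. It includes the
shallow water equations and the isothermal model of a quasineutral plasma.
One has $\la=c(\rho)-u\cdot\nu$.

By an \emph{entropy solution} we mean a bounded pair $(\rho,u)$ with
$\inf\rho>0$ which satisfies \eqref{euler} and the local energy inequality,
including the initial data, against test functions with compact support in
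$[0,T)\times\Omega$, and for which
\begin{equation}\label{wbc}
  \lim_{\ve\to0}\frac1\ve\int_0^T\!\!\int_{\{x<\ve\}}\la(U)_+\,dz\,dt=0.
\end{equation}

\begin{thm}\label{thm1}
Let $\rho^0>0$ and $u^0$ be $C^\infty$ on $\overline\Omega$, with
$u^0\cdot\nu\geq c(\rho^0)$ on $\p\Omega$. Suppose that
$G=\p_t(c(\rho)-u\cdot\nu)|_{t=0}$, computed from \eqref{euler}, is non-zero at
every boundary point where equality holds. Then, for some $T>0$, there is
exactly one entropy solution. It belongs to
$C^{1/2}([0,T]\times\overline\Omega)$. If $G>0$ at one of these points, then
the outflow is sonic on a non-empty open part of $(0,T)\times\p\Omega$, and
the exponent $1/2$ is optimal.
\end{thm}

Notice that $G\geq0$ automatically at the points where a smooth supersonic
outflow first becomes sonic.

\subsubsection{The general problem}

For general systems, we work in the following classes.

\begin{defn}\label{def}
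(i) A \emph{solution} of \eqref{ibvp} takes values in a compact subset of
$\mathcal O$, is continuous on $[0,T]\times\overline\Omega$ outside
$\{0\}\times\p\Omega$, is locally Lipschitz in $[0,T]\times\Omega$, and
satisfies the system almost everywhere. It is \emph{expansive} if, near the
boundary,
\[
  \p_yU=O(1),\qquad \p_xU=\sigma R(U)+O(1)
\]
for some, possibly unbounded, function $\sigma\geq0$.

(ii) A function $U$ is \emph{sonic} if it is $C^\infty$ in $(t,r,y)$, where
$r=\sqrt x\geq0$, and
\[
  \la(U)=0,\qquad \p_rU=a\,R(U)\ \text{ with }a>0\qquad\text{for }r=0.
\]
\end{defn}

Lipschitz solutions and sonic solutions are expansive.

We also admit data that violate the boundary condition, such as a gas at rest.
Let $U^0\in C^\infty(\overline\Omega;\mathcal O)$ and
$\la^0=\la(U^0)|_{\p\Omega}$. Write $\dot U^0=F-\sum_jA_j\p_{z_j}U^0$. Let
$\Xi(\xi,y)$ be the rarefaction curve,
\[
  \p_\xi\Xi=R(\Xi),\qquad \Xi(\la^0(y),y)=U^0(y),
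\]
so that $\la(\Xi)=\xi$. A fan $\Xi(x/t,y)+t\,\Xi_1(x/t,y)+\dotsb$ attached to the
data has to satisfy
\begin{equation}\label{xi1}
\left\{\enspace
\begin{aligned}
  &\Xi_1+(A(\Xi)-\xi)\p_\xi\Xi_1+(dA(\Xi)\Xi_1)R(\Xi)=F-B(\Xi)\p_y\Xi,\\
  &\Xi_1-\dot U^0-\la^0\p_xU^0\in\R\, R(U^0)\quad\text{for }\xi=\la^0,
\end{aligned}\right.
\end{equation}
with the coefficients taken at $t=x=0$. This linear problem in $\xi$ has
exactly one solution, see Section~\ref{fans}. We set
\[
  G(y)=2\,d\la(\Xi)\,\Xi_1\big|_{\xi=0}.
\]
If $\la^0(y)=0$, then applying $\ell$ to \eqref{xi1} gives
$G=d\la\,\dot U^0+\ell BR\,\p_y\la^0$. At a local maximum of $\la^0$, this is the
quantity $G$ of Theorem~\ref{thm1}. We call $U^0$ \emph{nondegenerate} if, for all
$y\in\p\Omega$, the following holds:
\begin{itemize}
\item[(\textbf{N1})] If $\la^0(y)\geq0$, then $\Xi(\cdot,y)$ exists down to
  $\xi=0$, and $G(y)\neq0$.
\item[(\textbf{N2})] If $\la^0(y)=0$ and $G(y)>0$, then $\la^0\leq0$ near $y$.
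\end{itemize}
Our main result is the following.

\begin{thm}\label{thm2}
Let $U^0\in C^\infty(\overline\Omega;\mathcal O)$ be nondegenerate. Then
\eqref{ibvp} has a unique expansive solution $U$ for some $T>0$. Near
$(0,y_0)$, where $y_0\in\p\Omega$, it has the following structure.
\begin{enumerate}[\upshape(i)]
\item If $\la^0(y_0)<0$, then $U$ is $C^\infty$.
\item If $\la^0(y_0)\geq0$ and $G(y_0)<0$, then $\la(U)<0$ on the boundary for
  $t>0$. There is a smooth $\phi_0=t\la^0(y)+O(t^2)$ such that $U$ is $C^\infty$
  in $(t,x,y)$ for $x\geq\phi_0$ and in $(t,x/t,y)$ for $x\leq\phi_0$.
\item If $\la^0(y_0)\geq0$ and $G(y_0)>0$, then there is a smooth $\psi(t,y)$,
  with $\psi=0$ and $\p_t\psi=\sqrt{G(y_0)/2}$ at $(0,y_0)$, such that $U$ agrees
  with a sonic function for $\sqrt x\leq\psi$. Outside this layer, $U$ is
  $C^\infty$ if $\la^0(y_0)=0$, and it consists of two pieces as in \textup{(ii)}
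  if $\la^0(y_0)>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm2} also covers the full Euler equations of a polytropic gas.
For \eqref{euler}, the rarefaction curve reaches $\xi=0$ if and only if
$u^0\cdot n<\int_0^{\rho^0}c(s)\,ds/s$, i.e., if no vacuum opens at the wall.
\end{rem}

\begin{ex}
Consider a plasma with ionization rate $\alpha$, that is, $p=\rho$,
$F_0=\alpha\rho$, and $F'=0$. Let it be initially at rest with $\rho^0=1$. Let
$H=\dv\nu$ be the sum of the principal curvatures of the wall. With
$u\cdot n=\xi-1+tv_1+\dotsb$ and $u\cdot n-\log\rho=tm_1+\dotsb$, problem
\eqref{xi1} becomes
\begin{gather*}
  m_1-2\p_\xi m_1=-\alpha-(\alpha+H)(\xi-1),\qquad m_1|_{\xi=1}=-\alpha,\\
  4v_1=m_1+\alpha+(H-\alpha)(\xi-1).
\end{gather*}
Hence $G=e^{-1/2}(\alpha+H)-H$. For short times, Bohm's criterion therefore holds
with equality on a wall where $\alpha>(\sqrt e-1)H$, and strictly on a wall where
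$\alpha<(\sqrt e-1)H$.
\end{ex}

\subsubsection{Further results}

One can also start from data that already carry the singularity. For
$U^0\in C^\infty(\Omega;\mathcal O)$, the system determines all
$\p_t^kU|_{t=0}$ in $\Omega$. We call $U^0$ \emph{compatible} if these functions
are $C^\infty$ in $(r,y)$ up to $r=0$ and all $\p_t^k\la(U)|_{t=0}$ vanish for
$r=0$. This is clearly necessary for a sonic solution to exist.

\begin{thm}\label{thm3}
Let $U^0\in C^\infty(\Omega;\mathcal O)$ be sonic and compatible. Then
\eqref{ibvp} has a unique expansive solution for some $T>0$. It is $C^\infty$ in
$[0,T]\times\Omega$ and sonic.

Moreover, every sonic solution has an expansion $U\sim\sum_kx^{k/2}u_k(t,y)$ in
which $u_1=aR(u_0)$,
\begin{equation}\label{amp}
  a^2=2\,\ell(u_0)\bigl(F-\p_tu_0-B(u_0)\p_yu_0\bigr),
\end{equation}
and each $u_k$ is determined by finitely many derivatives of $u_0$.
\end{thm}

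\begin{thm}\label{thm4}
For the Euler equations \eqref{euler}, let $\tilde U$ be an expansive solution
and $U$ be an entropy solution, with data $\tilde U^0$ and $U^0$. Then
\[
  \|U(t)-\tilde U(t)\|_{L^2(\Omega)}\leq C\,\|U^0-\tilde U^0\|_{L^2(\Omega)}
  \quad\text{for almost all }t\in(0,T),
\]
where $C$ depends on $\tilde U$ and on bounds for $\rho$, $1/\rho$, and $u$.
\end{thm}

\subsection{Outline of the proof}

The mechanism is visible in the equation $\p_t\la+\la\p_x\la=G$ on $x>0$, with a
constant $G>0$ and zero data. The smooth solution $Gt$ violates the boundary
condition. The correct one is $\min\{Gt,\sqrt{2Gx}\}$. In the layer $x<Gt^2/2$, the
characteristics leave the boundary tangentially.

For a system, we take $\la$ and $N-1$ Riemann invariants $V$ as unknowns. Then the
only unbounded coefficient of the linearized equation is $\p_x\la$. It has a good
sign on the first component. On the other components, a weight $e^{K\la}$ restores
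the sign, as in \textsc{Goodman}'s estimates for viscous shocks \cite{Go}. The
equations express $\p_x(\la^2)$ and $\p_xV$ through tangential derivatives, so only
the latter have to be estimated. In the commutators, the factors $\sqrt x$ and
$1/\sqrt x$ cancel, and no derivative is lost. This yields the central existence
result, Proposition~\ref{core}.

The layer is bounded by a characteristic surface that is tangent to the boundary.
In the variable $r=\sqrt x$, it becomes transversal. The Taylor coefficients of the
solution on this surface satisfy a triangular system of Fuchsian transport
equations, which can be solved before the solution itself is known. We remove the
remaining flat error by Proposition~\ref{core}. This last step follows
\textsc{Rendall}'s reduction of characteristic problems to Cauchy problems
\cite{Re1}.

\subsection{Comparison with earlier results and open problems}

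Boundary conditions that allow characteristic speeds to change sign go back to
\textsc{Bardos, le Roux, and N\'ed\'elec} \cite{BLN} for scalar equations and to
\textsc{Dubois and LeFloch} \cite{DL} for systems. In one space dimension, there is
a theory of small BV solutions, see \textsc{Amadori} \cite{Am} and the recent
stability results for outflow problems in \cite{KMOV,MV}. It has no counterpart in
higher dimensions. Boundaries of variable rank have been studied for linear
systems, e.g., by \textsc{Rauch} \cite{Ra}. There the set on which the rank changes
is given in advance, and the coefficients are smooth.

For plasmas in several dimensions, \textsc{G\'erard-Varet, Han-Kwan, and Rousset}
justified the quasineutral limit for subsonic outflow \cite{GHR1} and for strictly
supersonic outflow \cite{GHR2}. Theorems~\ref{thm2} and~\ref{thm3} provide solutions
of the limit system in the sonic case and across the transition to it. We do not
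study the limit itself.

Multidimensional rarefaction fans were constructed by \textsc{Alinhac} \cite{Ali}.
See \textsc{Luo and Yu} \cite{LY} and \textsc{Jia and Luo} \cite{JL} for sharper
results for the Euler equations. Proposition~\ref{fan} is a one-sided $C^\infty$
variant of Alinhac's theorem. We prove it only to have it in the form needed.
Theorem~\ref{thm4} rests on the relative entropy method, see \textsc{Dafermos}
\cite[Chapter~V]{Da}, as used for rarefaction waves by \textsc{Feireisl and Kreml}
\cite{FK}. The additional point is the sign of the boundary flux.

Two situations excluded by (N1) and (N2) remain open. One is the vanishing of $G$.
Related to it is the vanishing of the amplitude $a$ at a later time, when a sonic
boundary is about to become supersonic again. The other is that of data for which
$\la^0$ takes positive values near a zero at which $G>0$.

\subsection{Notation}

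\begin{itemize}
\item $Z=(Z_0,\dots,Z_d)=(\p_t,\p_y)$ are the tangential derivatives.
\item $W=(W_1,W')\in\R\times\R^{N-1}$ and $e_1=(1,0)$. Matrices are split into
  blocks accordingly.
\item A smooth function is \emph{flat} on a set if it vanishes there to infinite
  order.
\item In a recursion for Taylor coefficients, dots stand for smooth functions
  determined in earlier steps. There, $O(\psi)$ and $O(t)$ denote such functions
  times $\psi$ and $t$.
\item Given a solution $U$ near a surface $x=\phi(t,y)$, the \emph{eikonal
  equation} is
  \begin{equation}\label{eik}
    \p_t\phi=\Lambda\bigl(U,\nabla(x-\phi)\bigr)\big|_{x=\phi}.
  \end{equation}
  It says that $\p_t\phi$ is the largest eigenvalue of $A-B\,\p_y\phi$.
\end{itemize}

\section{Stability for the Euler equations}

We first prove Theorem~\ref{thm4}, which is independent of the rest of the paper.
The energy is $\eta=\frac12\rho|u|^2+P(\rho)$, where $\rho P'-P=p$, and its flux is
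$(\eta+p)u$. Write $P(\rho|\tilde\rho)=P(\rho)-P(\tilde\rho)-P'(\tilde\rho)
(\rho-\tilde\rho)$, and likewise for $p$. The relative energy and its flux are
\[
  \mathcal E=\tfrac12\rho|u-\tilde u|^2+P(\rho|\tilde\rho),\qquad
  \mathcal J=\mathcal E u+(p(\rho)-p(\tilde\rho))(u-\tilde u).
\]

\begin{lem}\label{flux}
If $u\cdot\nu\geq c(\rho)$ and $\tilde u\cdot\nu\geq c(\tilde\rho)$, then
$\mathcal J\cdot\nu\geq0$.
\end{lem}

\begin{proof}
The tangential velocities contribute a non-negative term. So we may work in one
dimension, with $v=u\cdot\nu$. By continuity, we may assume that both inequalities
are strict. Let $f(U)=(m,\Pi)=(\rho v,\rho v^2+p)$ and $q=(\eta+p)v$. Then
\[
  \mathcal J\cdot\nu=q(U)-q(\tilde U)-d\eta(\tilde U)\bigl(f(U)-f(\tilde U)\bigr).
\]
For fixed $m>0$, the function $m^2/\rho+p(\rho)$ is strictly convex in $\rho$, has
the derivative $c^2-v^2$, and tends to $\infty$ as $\rho\to0$. Hence $f$ maps
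$\{v>c\}$ diffeomorphically onto
\[
  \Bigl\{(m,\Pi)\Bigm| m>0,\ \Pi>\min_\rho\,\bigl(m^2/\rho+p(\rho)\bigr)\Bigr\}.
\]
This set is convex, because $m^2/\rho+p(\rho)$ is jointly convex. As a function of
$f$, $q$ has the gradient $d\eta$ and the Hessian $\eta''(f')^{-1}$. The latter is
positive definite, since $\eta''$ symmetrizes $f'$ and both eigenvalues $v\pm c$ of
$f'$ are positive. So $q$ lies above its tangent planes, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
As $\tilde U$ is locally Lipschitz, the relative entropy inequality
\[
  \p_t\mathcal E+\dv\mathcal J\leq
  -\nabla\tilde u:\bigl(\rho\,(u-\tilde u)\otimes(u-\tilde u)
  +p(\rho|\tilde\rho)\,\mathrm I\bigr)+C|U-\tilde U|^2
\]
holds weakly in $[0,T)\times\Omega$. The last term accounts for the sources. The
velocity component of $R$ is $c\,n/(\rho c)'$. Therefore,
$\nabla\tilde u=\sigma'\,n\otimes n+O(1)$ with $\sigma'\geq0$. Because
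$p(\rho|\tilde\rho)\geq0$ and $\mathcal E$ is comparable to $|U-\tilde U|^2$, the
right-hand side is at most $C\mathcal E$.

We test with $\chi(x/\ve)$, where $\chi$ is non-decreasing, vanishes near $0$, and
equals $1$ on $[1,\infty)$. This gives
\[
  \int\mathcal E(t)\chi\,dz\leq\int\mathcal E(0)\,dz
  +C\int_0^t\!\!\int\mathcal E\,dz\,dt'
  +\frac1\ve\int_0^t\!\!\int\chi'\,\mathcal J\cdot n\,dz\,dt'.
\]
Apply Lemma~\ref{flux} with $u$ and $\tilde u$ shifted by $\la(U)_+\nu$ and
$\la(\tilde U)_+\nu$. It yields
$\mathcal J\cdot n\leq C(\la(U)_++\la(\tilde U)_+)$. By continuity, $\tilde U$ also
satisfies \eqref{wbc}. We let $\ve\to0$ and use Gronwall's lemma.
\end{proof}

\section{Analysis near the boundary}

\subsection{A normal form}

Fix $y_0\in\p\Omega$ and a compact arc of an integral curve of $R$. Since
$d\la\,R=1$, the flow of $R$ provides a change of unknown $U\mapsto(\la,V)$ near
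this arc which takes $R$ to $e_1$. It depends smoothly on $y$ near $y_0$. We let
$(\la,V)$ range over a compact \emph{box}, the product of an interval and a ball.

We keep the letters $U,\cP,A,B,F,S$ for the transformed quantities. The
coefficients are smooth in $(t,x,y,U)$. By (A1) and (A2), $Ae_1=\la e_1$, and
$S(\la-A)$ is symmetric and non-negative with kernel $\R e_1$. Thus
\begin{equation}\label{nf}
  A=\begin{pmatrix}\la&A_{12}\\0&A_{22}\end{pmatrix},\qquad
  SA=\la S-\begin{pmatrix}0&0\\0&\Theta\end{pmatrix},\qquad\Theta>0.
\end{equation}
If $A'$ denotes the last $N-1$ columns of $A$, then
\begin{equation}\label{nf2}
  \cP(U)=\p_tU+\la\,\p_x\la\,e_1+A'\p_xV+B\p_yU-F.
\end{equation}
Consequently, an expansive solution satisfies, for some $M$,
\begin{equation}\label{H}
  |\p_yU|+|\p_tV|+|\p_xV|\leq M,\qquad\p_x\la\geq-M,
\end{equation}
as well as $|\p_t\la+\la\p_x\la|\leq M$.

A function that is smooth in $(t,r,y)$ is sonic if and only if $\la=0$,
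$\p_r\la>0$, and $\p_rV=0$ for $r=0$. In this case, the same bounds hold, and
$\cP(U)$ is smooth in $(t,r,y)$.

\subsection{The energy inequality}

Given $U=(\la,V)$ and a scalar function $\kappa$, we set
\[
  \cL W=\p_tW+A(U)\p_xW+B(U)\p_yW+\kappa\,W_1e_1,\qquad S_K=e^{K\la}S(U).
\]

\begin{lem}\label{energy}
There are $K,\delta>0$, depending only on the box, with the following property. Let
$U$ and $W$ be locally Lipschitz, let $U$ satisfy \eqref{H}, and let
\begin{equation}\label{H2}
  |\p_t\la+\la\p_x\la|+|\kappa-\p_x\la|\leq M+\delta\,|\p_x\la|.
\end{equation}
Then, with $C=C(M)$,
\begin{equation}\label{div}
  \p_t(S_KW,W)+\p_x(S_KAW,W)+\p_y(S_KBW,W)\leq C\bigl(|W|^2+|W||\cL W|\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{nf} and \eqref{H}, the left-hand side equals
\begin{multline*}
  2(S_KW,\cL W)+e^{K\la}\p_x\la\;Q(W)
  +(\p_t\la+\la\p_x\la)(\p_\la S_K\,W,W)\\
  -2(\kappa-\p_x\la)W_1(S_Ke_1,W)+O(|W|^2),
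\end{multline*}
where
\begin{align*}
  Q(W)&=(SW,W)-2W_1(Se_1,W)-\bigl((K\Theta+\p_\la\Theta)W',W'\bigr)\\
  &=-S_{11}W_1^2-\bigl((K\Theta+\p_\la\Theta-S_{22})W',W'\bigr).
\end{align*}
Fix $K$ so large that $Q$ is negative definite. If $\delta$ is small, then the second
term absorbs the unbounded parts of the third and fourth terms wherever
$\p_x\la\geq0$. Elsewhere, $|\p_x\la|\leq M$.
\end{proof}

We apply this to differences. Let $U$ and $\tilde U$ satisfy \eqref{H}, let
$W=U-\tilde U$, and let $0\leq\theta\leq1$. Form $\cL$ with $\tilde U+\theta W$ and
$\kappa=\p_x(\tilde\la+(1-\theta)W_1)$. Then \eqref{nf2} gives
\begin{equation}\label{diff}
  \cP(U)-\cP(\tilde U)=\cL W+O(|W|).
\end{equation}

\begin{prop}\label{unique}
Let $U,\tilde U$ be expansive solutions for $t\geq t_0$ near a point $(t_0,z_0)$,
where $z_0\in\overline\Omega$. Suppose that they have the same data at $t=t_0$ and
that these are continuous up to the boundary. Then $U=\tilde U$ near $(t_0,z_0)$.
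\end{prop}

\begin{proof}
For interior points, this is classical. Let $t_0=0$ and $z_0=y_0\in\p\Omega$.

Choose a compact set $\mathcal K\subset\mathcal O$ whose interior contains the
closure of the range of both solutions. Consider the maximal arc in $\mathcal K$ of
the integral curve of $R$ through $U(0,y_0)$. It is compact, since $\la$ grows at unit
rate along it. The solutions cannot reach the two ends of a thin box around this
arc, and $\p_tV$ is bounded while they are in the box. So they stay in the box near
$(0,y_0)$.

Next, let $\la_*=\la(U(0,y_0))$. We claim that
\begin{equation}\label{blow}
  \la=\min\{\la_*,x/t\}+o(1)\qquad\text{as }(t,x,y)\to(0,0,y_0).
\end{equation}
From $\p_x\la\geq-M$, we get $\la\leq\la_*+o(1)$. Follow the curve $\dot x=\la$
backwards from $(t,x)$, with $y$ fixed. Along it, $\la$ changes by at most $Mt$. If
it reaches $t=0$ at a point with $x>0$, then $\la=\la_*+o(1)$ and $\la\leq x/t+O(t)$.
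If it reaches the corner, then $\la=x/t+O(t)$. If it reaches $x=0$ at a positive
time, then the boundary condition shows that both $\la$ and $x/t$ are $O(t)$. In each
case, \eqref{blow} follows.

The same holds for $\tilde\la$, so that $W_1=o(1)$. We use \eqref{diff} with
$\theta=1/2$. For $\bar\la=(\la+\tilde\la)/2$, we have $\kappa=\p_x\bar\la$ and
\[
  |\p_t\bar\la+\bar\la\p_x\bar\la|\leq M+\tfrac14|W_1\p_xW_1|
  \leq C+\tfrac12|W_1||\p_x\bar\la|.
\]
Hence \eqref{H2} holds near $(0,y_0)$. We integrate \eqref{div} over
\begin{equation}\label{cone}
  \{0<t<t_1,\ x>\ve,\ |(x,y-y_0)|<\ve_0-c_0t\},
\end{equation}
where $c_0$ is so large that the flux through the conical part has the good sign. By
\eqref{nf}, the flux entering through $x=\ve$ is at most $C\bar\la_+$. Its integral
tends to $0$ with $\ve$. Gronwall's lemma gives $W=0$.
\end{proof}

\subsection{Sonic solutions}

We now work in a small box around a state with $\la=0$. There, $A_{22}$ has negative
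eigenvalues. The equation $\cP(U)=\tilde f$ is equivalent to
\begin{equation}\label{side}
  \la\,\p_x\la=g_1,\qquad\p_xV=g',
\end{equation}
where
\[
  g=E\,(F+\tilde f-\p_tU-B\p_yU),\qquad
  E=\begin{pmatrix}1&-A_{12}A_{22}^{-1}\\0&A_{22}^{-1}\end{pmatrix}.
\]
Let $\mathbf o$ denote the point $(t,r,y)=(0,0,y_0)$.

\begin{prop}\label{core}
Let $U\app$ be sonic near $\mathbf o$, with values in the interior of the box. Let
$f$ be $C^\infty$ in $(t,r,y)$ and vanish for $t\leq0$. Then there is a sonic function
$U$ near $\mathbf o$ such that
\[
  \cP(U)=\cP(U\app)+f,\qquad U=U\app\ \text{ for }t\leq0.
\]
\end{prop}

\begin{proof}
We proceed in four steps.

\subsubsection*{Step 1} We compose the coefficients and $U\app$ with a smooth map from
$\T^d$ into a small neighborhood of $y_0$ which is the identity near $y_0$, and we cut
off $f$. We may then assume that $y\in\T^d$, that
\[
  g_1\app:=\la\app\p_x\la\app\geq2c_1>0\qquad\text{for }|t|\leq T_0,\ 0\leq x\leq x_0,
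\]
and that $f=0$ for $x\geq x_0/2$. Extend $U\app$ and the coefficients to $x\geq x_0$ so
that they are independent of $x$ for large $x$. Put $\tilde f=\cP(U\app)+f$. Then $g$ in
\eqref{side} is a smooth function of $(t,r,y,U,ZU)$.

For small $\ve>0$, we solve
\begin{equation}\label{reg}
  \cP(U)=\tilde f\ \text{ for }x>\ve,\qquad\la=\la\app\ \text{ for }x=\ve,\qquad
  U=U\app\ \text{ for }t\leq0.
\end{equation}
At $x=\ve$, the number $\la\app$ is small and positive. By \eqref{nf}, this boundary is
non-characteristic, and the boundary condition is maximal and strictly dissipative.
So Proposition~\ref{classical} gives a smooth solution. We consider it on the largest
interval in $[0,T_0]$ on which it stays in the box and $g_1\geq c_1$. If $T_0$ is small,
then $U=U\app$ for $x\geq3x_0/4$ by finite speed of propagation.

For functions on $(\ve,x_0)\times\T^d$ at a fixed time, let
\[
  \|v\|_m=\sum_{|\alpha|\leq m}\|Z^\alpha v\|_{L^2(dx\,dy)},\qquad
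  |v|_m=\sum_{|\alpha|\leq m}\|Z^\alpha v\|_{L^\infty}.
\]
Let $m\geq2d+6$ and $k=[m/2]+1$. In the next step, $C$ depends on $m$ and on a bound for
$|U|_k$, but not on $\ve$.

\subsubsection*{Step 2} Set
\[
  w=\la^2/x,\qquad b=\la/r=\sqrt w,\qquad h=r\,\p_x\la=g_1/b.
\]
Integration of \eqref{side} gives $w\geq2c_1$ and
\begin{equation}\label{w}
  w=\frac{(\la\app)^2}x+\frac2x\int_\ve^x(g_1-g_1\app)\,dx'.
\end{equation}
The averaging operator in \eqref{w} commutes with $Z$. It is bounded on $L^\infty$ and,
by Hardy's inequality, on $L^2$, uniformly in $\ve$. In a derivative of order at most $m$
of a product or a composition, at most one factor carries more than $[m/2]$ derivatives.
We therefore obtain, first for $g$, then for $w$, $b$, and $h$,
\begin{equation}\label{gbh}
  \|(g,b,h)\|_{m-1}\leq C(1+\|U\|_m),\qquad|(g,b,h)|_{k-1}\leq C.
\end{equation}

Now apply $Z^\alpha$, $1\leq|\alpha|\leq m$, to \eqref{nf2}. Notice that
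$Z^\beta\la\;\p_xZ^\gamma\la=Z^\beta b\;Z^\gamma h$. With $\kappa=\p_x\la$, we find
\[
  \cL Z^\alpha U=Z^\alpha(F+\tilde f)-[Z^\alpha,A']g'-[Z^\alpha,B]\p_yU
  -\sum_{0<\beta<\alpha}\binom\alpha\beta Z^\beta b\;Z^{\alpha-\beta}h\;e_1.
\]
By \eqref{gbh}, the $L^2$ norm of the right-hand side is at most $C(1+\|U\|_m)$.
Lemma~\ref{energy} applies, in view of \eqref{side} and $\p_x\la>0$. For $W=Z^\alpha U$,
the flux entering at $x=\ve$ is
\[
  e^{K\la}\bigl(\la(SW,W)-(\Theta W',W')\bigr)\leq C\,W_1^2=C\,(Z^\alpha\la\app)^2.
\]
At $x=x_0$, one has $W=Z^\alpha U\app$. Hence
\begin{equation}\label{high}
  \|U(t)\|_m^2\leq C+C\int_0^t\|U(t')\|_m^2\,dt'.
\end{equation}

Pointwise bounds follow by integration from $x_0$. For $|\beta|\leq m-1$ and every $x$,
\begin{align*}
  \|Z^\beta V(t,x)\|_{L^2(\T^d)}&\leq C+C\|g\|_{m-1},\\
  \|Z^\beta\la(t,x)\|_{L^2(\T^d)}^2&\leq C+2\|b\|_{m-1}\|h\|_{m-1}.
\end{align*}
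Sobolev's inequality on $\T^d$ then gives
\begin{equation}\label{low}
  |U|_{m-1-d}\leq C(1+\|U\|_m).
\end{equation}

\subsubsection*{Step 3} First let $m=2d+6$, so that $m-1-d=k+1$. Let $M_0$ be a bound for
$|U\app(0)|_k$ which is independent of $\ve$. As long as $|U|_k\leq M_0+1$, the estimates
\eqref{high} and \eqref{low} bound $|U|_{k+1}$. Hence $g_1$ and the $Z^\alpha U$ with
$|\alpha|\leq k$ differ from their initial values by at most $Ct$. By continuity, there is a
$T>0$, independent of $\ve$, such that the box is not left and the inequalities
$g_1\geq c_1$ and $|U|_k\leq M_0+1$ persist for $t\leq T$, as long as the solution exists.

For $m>2d+6$, the quantity $|U|_{[m/2]+1}$ is bounded by \eqref{low} with $m-1$ in place of
$m$. By induction, all $|U|_m$ are bounded for $t\leq T$, uniformly in $\ve$. For fixed
$\ve$, \eqref{side} then bounds the derivatives with respect to $x$ as well. So the solution
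of \eqref{reg} exists up to time $T$.

\subsubsection*{Step 4} We have $\p_r\la=2h$ and $\p_rV=2rg'$. Thus every $Z^\alpha U$ is
Lipschitz in $(t,r,y)$, uniformly in $\ve$. A subsequence converges, together with all its
tangential derivatives, to a solution $U$ of $\cP(U)=\tilde f$ for $r>0$. It satisfies
$\la=O(r)$ and $g_1\geq c_1$, and all $Z^\alpha U$ are continuous up to $r=0$. Moreover,
\begin{equation}\label{ode}
  w=4\int_0^1g_1(t,\theta r,y)\,\theta\,d\theta,\qquad
  \p_r\la=\frac{2g_1}{\sqrt w},\qquad\p_rV=2rg'.
\end{equation}
If all $Z^\alpha U$ are $C^j$ in $r$ up to $r=0$, then so are all $Z^\alpha g$ and
$Z^\alpha w$. Hence all $Z^\alpha U$ are $C^{j+1}$. Therefore, $U$ is $C^\infty$ in
$(t,r,y)$. For $r=0$, we get $\p_r\la=\sqrt{2g_1}>0$ and $\p_rV=0$. So $U$ is sonic.
\end{proof}

\subsection{The sonic layer}

Let $\psi(t,y)$ be smooth near $(0,y_0)$, with
\begin{equation}\label{psi}
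  \psi(0,y_0)=0,\qquad\p_t\psi(0,y_0)>0,\qquad\psi(0,\cdot)\leq0.
\end{equation}
In particular, $\p_y\psi(0,y_0)=0$. Let $\Sigma=\{r=\psi,\ \psi>0\}$.

\begin{prop}\label{layer}
Let $\hat U$ be a $C^\infty$ solution of the system near $\Sigma$ such that $\phi=\psi^2$
satisfies \eqref{eik}. Suppose that $\hat U|_\Sigma$, as an $\mathcal O$-valued function of
$(t,y)$, is $C^\infty$ up to $\psi=0$. Then there is a sonic function $U$ near $\mathbf o$
such that
\[
  \cP(U)=0\ \text{ for }0<r\leq\psi,\qquad U=\hat U\ \text{ on }\Sigma.
\]
\end{prop}

\begin{proof}
Letting $\psi\to0$ in \eqref{eik} shows that $\la(\hat U)=0$ at $\mathbf o$. We use the
normal form around this state.

\subsubsection*{Step 1} With $b=\la/r$, the system \eqref{side} for $\tilde f=0$ reads
$b\,\p_r\la=2g_1$, $\p_rV=2rg'$. Here $g=EF-\sum_\mu M^\mu Z_\mu U$ and $M^0=E$. We pass to
the coordinates $(t,s,y)$, where $s=r-\psi$, and take $Z$ at fixed $s$. This adds
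$\sum_\mu M^\mu(Z_\mu\psi)\,\p_sU$ to $g$. For small $r$, the second equation can be solved
for $\p_sV$. We insert the result into the first and obtain
\begin{align}
  \p_sV&=r\,(\gamma\,\p_s\la+q),\label{e1}\\
  (b-\beta)\,\p_s\la+2L\la&=\tilde q.\label{e2}
\end{align}
Here $L=\sum_\mu l^\mu Z_\mu$, and $\beta$, $\gamma$, $l^\mu$ are smooth functions of
$(t,s,y,U)$. The functions $q$ and $\tilde q$ depend, in addition, on $ZU$ and on $ZV$,
respectively. For $r=0$, one has $l^\mu=M^\mu_{11}$. Thus
\begin{equation}\label{beta}
  l^0=1,\qquad\beta=2L\psi\qquad\text{for }r=0.
\end{equation}
For $r>0$, the system \eqref{e1}, \eqref{e2} arises from $\cP(U)=0$ by multiplication with a
smooth invertible matrix.

\subsubsection*{Step 2} We look for a formal solution $b=\sum_kb_ks^k$, $V=\sum_kV_ks^k$,
with coefficients that are smooth for $\psi\geq0$. Then $\la=(\psi+s)b$ has the coefficients
$\la_k=\psi b_k+b_{k-1}$, where $b_{-1}=0$.

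Let $(\la_0,V_0)=\hat U|_\Sigma$. The surface $\Sigma$ is characteristic, so the matrix in
front of $\p_sU$ is singular there. This means that $b_0=\beta$ on $\Sigma$. Hence $b_0$ is
smooth up to $\psi=0$. By \eqref{beta}, $b_0=2L\psi$ there, and $b_0=2\p_t\psi>0$ at
$\mathbf o$. Equation~\eqref{e2} holds to order $s^0$, because it holds for $\hat U$ and does
not involve $\p_s\la$ on $\Sigma$.

Let $k\geq1$. The coefficient of $s^{k-1}$ in \eqref{e1} gives
\[
  V_k=\psi^2\gamma\,b_k+\dotsb.
\]
We insert this into the coefficient of $s^k$ in \eqref{e2}. The series of $b-\beta$ has no
constant term, and its $k$th coefficient is $(1+O(\psi))b_k+\dotsb$. So the three terms
of \eqref{e2} contribute
\begin{gather*}
  (b_0+O(\psi))\,b_k+\delta_{k1}O(\psi)\,b_1^2+\dotsb,\\
  2\psi Lb_k+(2L\psi+O(\psi))\,b_k+\dotsb,\qquad
  O(\psi^2)Zb_k+O(\psi)\,b_k+\dotsb.
\end{gather*}
The derivatives of $b_k$ combine to $2\psi Xb_k$, where the vector field $X=L+O(\psi)Z$ does
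not depend on $k$ and satisfies $X\psi>0$. We divide by $2X\psi$ and use $\psi$ as parameter
on the integral curves of $X$. The equation becomes
\begin{equation}\label{fuchs}
  \psi\,\p_\psi b_k+2b_k=O(\psi)\,b_k+\delta_{k1}O(\psi)\,b_1^2+\dotsb.
\end{equation}
By Lemma~\ref{fode}, it has a smooth solution. As \eqref{fuchs} is linear for $k\geq2$, all
$b_k$ exist on a common neighborhood.

\subsubsection*{Step 3} Extend the coefficients smoothly to $\psi<0$. Borel's lemma gives
smooth functions $b>0$ and $V$ near $\mathbf o$ for which the errors in \eqref{e1} and
\eqref{e2} are flat on $\overline\Sigma$. For $r=0$, the error in \eqref{e1} is
$v=\p_rV|_{r=0}$. So $v(t,y)$ is flat on $\{\psi=0\}$. We replace $V$ with
$V-r\chi(r/\psi)\,v$, where $\chi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. The
correction is smooth and vanishes near $\Sigma$. Now $U\app=(rb,V)$ is sonic, and
$e=\cP(U\app)$ is flat on $\overline\Sigma$.

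Let $f=-e$ for $r\leq\psi$ and $f=0$ otherwise. Then $f$ is smooth, and it vanishes for
$t\leq0$ by \eqref{psi}. Proposition~\ref{core} yields a sonic $U$ with $\cP(U)=e+f$. In
particular, $\cP(U)=0$ for $r\leq\psi$.

It remains to show that $W=U-U\app$ vanishes on $\Sigma$. For $r\geq\psi$, we have
$\cP(U)=\cP(U\app)$. We use \eqref{diff} with $\tilde U=U\app$ and $\theta=0$. Condition
\eqref{H2} holds near $\mathbf o$, since $\p_r\la=\p_r\la\app>0$ at $\mathbf o$. We integrate
\eqref{div} over the part of \eqref{cone} where $r>\psi$. The flux entering through $\Sigma$
is
\[
  \bigl(S_K(A-B\,\p_y\phi-\p_t\phi)W,W\bigr)\leq0,
\]
by \eqref{eik} and because $U\app=\hat U$ there. The flux entering through $x=\ve$ is at most
$C\sqrt\ve$. Hence $W=0$ for $r\geq\psi$ near $\mathbf o$.
\end{proof}

\subsection{Rarefaction fans}\label{fans}

We return to the original unknown. Extend $U^0$ and $F$ smoothly across $\p\Omega$. Let $\Us$
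be the smooth solution of the Cauchy problem near $\{0\}\times\overline\Omega$. Let $\phi_0$
solve \eqref{eik} for $\Us$, with $\phi_0|_{t=0}=0$. Then $\phi_0=t\la^0+O(t^2)$.

For $j\geq1$, consider the operator
\[
  \mathcal N_jW=jW+(A(\Xi)-\xi)\p_\xi W+(dA(\Xi)W)R(\Xi).
\]
Differentiation of $(A(\Xi)-\xi)R(\Xi)=0$ shows that $\mathcal N_j(\alpha R)=(j+1)\alpha R$
for every scalar function $\alpha$. On $\R^N/\R R$, the operator $\mathcal N_j$ induces an
ordinary differential operator with invertible leading coefficient. Therefore,
$\mathcal N_jW=e$ has exactly one solution with a prescribed value modulo $R$ at $\xi=\la^0$.
If this value is zero and $e$ is flat at $\xi=\la^0$, then so is $W$. In particular,
\eqref{xi1} is uniquely solvable.

\begin{prop}\label{fan}
Let $\la^0(y_0)\geq0$, and let $\Xi(\cdot,y_0)$ exist on $[0,\la^0(y_0)]$. Then there is a
function $\Uf(t,\xi,y)$, which is $C^\infty$ for small $t\geq0$ and $(\xi,y)$ near
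$[0,\la^0(y_0)]\times\{y_0\}$, such that $\Uf(t,x/t,y)$ solves the system and equals $\Us$ on
$x=\phi_0$. Moreover, $\Uf=\Xi+t\,\Xi_1+O(t^2)$.
\end{prop}

\begin{proof}
Write $x=\phi_0+ts$. Then $t\,\cP(U)$ equals
\[
  \mathcal Q(U)=t\p_tU+(\tilde A-s)\p_sU+t(B\p_yU-F),\qquad
  \tilde A=A-B\,\p_y\phi_0-\p_t\phi_0.
\]

\subsubsection*{Step 1} We construct a formal solution $\sum_kU_k(t,y)s^k$ with
$U_0=\Us|_{s=0}$. For $s=0$ and $U=U_0$, the matrix $\tilde A$ has the simple eigenvalue $0$.
Let $R_0,\ell_0$ be the normalized eigenvectors, so that $\ell_0(d\tilde A\,R_0)R_0=1$. Let
$X=\p_t+\ell_0BR_0\,\p_y$. The equation of order $s^0$ is solved by
$U_1=t\,\p_x\Us+\alpha_1R_0$. The equation of order $s^k$ determines $U_{k+1}$ up to a term
$\alpha_{k+1}R_0$, provided that $\ell_0$ annihilates its other terms. For $k=1$, this
condition is
\[
  tX\alpha_1+\alpha_1^2-\alpha_1=O(t)\,\alpha_1+O(t).
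\]
With $\alpha_1=1+tv$, it becomes $tXv+2v=O(t)v-tv^2+\dotsb$. For $k\geq2$, the coefficient of
$\alpha_k$ is $k(\alpha_1-1)+\alpha_1+O(t)$, and the condition is
\[
  tX\alpha_k+\alpha_k=O(t)\,\alpha_k+\dotsb.
\]
Lemma~\ref{fode} gives smooth solutions on a common neighborhood.

\subsubsection*{Step 2} For $t=0$, the recursion is algebraic, and it has only one solution
with $\alpha_1=1$. This is the Taylor series of $\Xi(\la^0+s,y)$. By Borel's lemma, there is
thus a smooth function that equals $\Xi(\la^0+s,y)$ for $t=0$ and has the Taylor series of
Step~1 at $s=0$. For any function $U$ with this value at $t=0$,
\[
  \mathcal Q(U)=O(t),\qquad
  \mathcal Q(U+t^jW)=\mathcal Q(U)+t^j\mathcal N_jW+O(t^{j+1}),
\]
where $W=W(s,y)$. We successively remove the terms of order $t^j$, $j\geq1$, by corrections
that are flat at $s=0$. Borel's lemma then gives a function $U\app$ which equals $U_0$ for
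$s=0$ and for which $e=\mathcal Q(U\app)$ is flat both at $t=0$ and at $s=0$.

\subsubsection*{Step 3} Let $f=-e$ for $s\leq0$ and $f=0$ for $s\geq0$. We cut off $f$, and we
extend the coefficients of the equation
\[
  \mathcal Q(U\app+W)-\mathcal Q(U\app)=f
\]
to all $(s,y)\in\R^{1+d}$ by composing them with smooth maps of $s$ and of $y$ that are the
identity in the region of interest. Lemma~\ref{fpde} gives a solution $W$ that is flat at
$t=0$. For $s\geq0$, it satisfies
\[
  t\p_tW+(\tilde A(U\app)-s)\p_sW+tB(U\app)\p_yW=O(|W|),
\]
with the extended coefficients, and $S\tilde A(U\app)\leq0$ for $s=0$. So its energy $\mathcal E$
on $\{s>0\}$ obeys $t\mathcal E'\leq C\mathcal E$. As $\mathcal E$ is flat at $t=0$, it vanishes.

Hence $U\app+W$ solves the system for $s\leq0$ and equals $\Us$ for $s=0$. The part $s>0$ is
obtained in the same way. Indeed, $\mathcal Q(U\app+W)$ now vanishes for $s\leq0$ and is flat at
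$s=0$, so $U\app+W$ is a smooth extension across $s=0$. This is all that is needed: the equation
is claimed, and will be used, only for $x\leq\phi_0$.

We let $\Uf$ be $U\app+W$, written in the variable $\xi=s+\phi_0/t$. Then $\Uf|_{t=0}=\Xi$.
Expanding the equation and the identity $\Uf(t,\phi_0/t,y)=\Us(t,\phi_0,y)$ at $t=0$ shows that
$\p_t\Uf|_{t=0}$ solves \eqref{xi1}.
\end{proof}

\section{Proof of the main results}

Uniqueness in Theorems~\ref{thm2} and~\ref{thm3} follows from Proposition~\ref{unique}. Indeed,
by compactness of $\overline\Omega$, two expansive solutions that agree up to time $t_0$ agree a
little longer.

The same proposition reduces existence to a local question. Suppose that an expansive solution
has been found near every point of $\{0\}\times\overline\Omega$. Any two of these local solutions
agree near each point with $t=0$ of their common domain. We choose a finite cover and shrink it
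slightly. The local solutions then fit together on $[0,T]\times\overline\Omega$ for some $T>0$. At
interior points, we take the smooth solution of the Cauchy problem. It remains to treat a point
$y_0\in\p\Omega$.

\subsection{Smooth initial data}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\la^0(y_0)<0$, we take $U=\Us$. Otherwise, Proposition~\ref{fan} applies by (N1), and
\begin{equation}\label{mu}
  \la(\Uf)=\xi+t\,\mu(t,\xi,y),\qquad\mu(0,0,y_0)=G(y_0)/2,
\end{equation}
with a smooth $\mu$. Notice that $\Uf(t,x/t,y)$ has bounded derivatives in $y$ and that its
derivative in $x$ is $t^{-1}R+O(1)$. So every function pieced together continuously from $\Us$,
the fan, and a sonic function is expansive.

\subsubsection*{Case 1: $G(y_0)<0$} Let $U=\Us$ for $x\geq\phi_0$ and $U=\Uf(t,x/t,y)$ for
$0\leq x\leq\phi_0$. At boundary points with $\phi_0\geq0$, we have $\la(U)=t\mu<0$ for $t>0$. At
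boundary points with $\zeta=\phi_0/t<0$, we compare with the value on $x=\phi_0$, where $\Us=\Uf$.
By \eqref{mu},
\[
  \la(U)=\zeta+t\mu+O(|\phi_0|)=(1+O(t))\,\zeta+t\mu<0.
\]
This proves (ii).

\subsubsection*{Case 2: $G(y_0)>0$ and $\la^0(y_0)>0$} We look for a solution $\phi=t\zeta$ of
\eqref{eik} inside the fan. Since $\la(\Xi(\zeta,y))=\zeta$, the right-hand side of \eqref{eik} has
the form $\zeta+t\,\mathcal H(t,y,\zeta,\p_y\zeta)$ with a smooth $\mathcal H$. By \eqref{mu},
$\mathcal H(0,y_0,0,0)=G(y_0)/2$. So \eqref{eik} becomes the regular Hamilton--Jacobi equation
\[
  \p_t\zeta=\mathcal H(t,y,\zeta,\p_y\zeta).
\]
We solve it with $\zeta|_{t=0}=0$. Then $\psi=t\sqrt{\zeta/t}$, extended smoothly to $t<0$,
satisfies \eqref{psi}, and $\psi^2<\phi_0$ for small $t>0$. The trace $\Uf(t,\zeta,y)$ is smooth up
to $t=0$. We let $U$ be the sonic function of Proposition~\ref{layer} for $x\leq\psi^2$, the fan
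for $\psi^2\leq x\leq\phi_0$, and $\Us$ for $x\geq\phi_0$. Then $\la(U)=0$ on the boundary.

\subsubsection*{Case 3: $G(y_0)>0$ and $\la^0(y_0)=0$} By (N2), $\la^0\leq0$ near $y_0$. Hence
$G(y_0)=\p_t\la(\Us)$ at $(0,y_0)$. On the boundary, $\la(\Us)$ therefore has the sign of
$t-\tau(y)$, where $\tau\geq0$ is smooth and $\tau(y_0)=0$.

We solve \eqref{eik} for $\Us$, with $\phi=0$ and $d\phi=0$ on $t=\tau(y)$. These data are
admissible, since $\la(\Us)=0$ there. They are non-characteristic, since $d\tau(y_0)=0$. Thus
$\phi=(t-\tau)^2\phi_2$ with a smooth $\phi_2$. Differentiating \eqref{eik} with respect to $t$
gives $2\phi_2=G(y_0)$ at $(0,y_0)$. So $\psi=(t-\tau)\sqrt{\phi_2}$ satisfies \eqref{psi}.

We let $U$ be the sonic function of Proposition~\ref{layer}, applied to $\hat U=\Us$, for
$\sqrt x\leq\psi$. Elsewhere, we let $U=\Us$. On the boundary, $\la(U)<0$ for $t<\tau$ and
$\la(U)=0$ for $t\geq\tau$. Together with Case~2, this proves (iii).
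\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The Hessian of the energy is a symmetrizer, and $\Lambda=u\cdot\zeta+c|\zeta|$ is genuinely
nonlinear, because $(\rho c)'>0$. The data are nondegenerate. The solution given by
Theorem~\ref{thm2} is an entropy solution, and it is the only one by Theorem~\ref{thm4}.

Near a boundary point with $\la^0<0$, or with $\la^0=0$ and $G<0$, the function $\Us$ satisfies the
boundary condition and hence is the solution. Near the remaining points, we are in Case~3. There,
$U$ is Lipschitz in $(t,\sqrt x,y)$, and $\la(U)=a\sqrt x+O(x)$ with $a>0$ for $t>\tau(y)$.
\end{proof}

\subsection{Sonic initial data}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We use the normal form near $y_0$. By compatibility and Borel's lemma, there is a function
$(\la,V)$, smooth in $(t,r,y)$, that has the prescribed time derivatives at $t=0$. The function
$2r\,\cP(\la,V)$ is smooth and flat at $t=0$. For $r=0$, its last $N-1$ components are
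$A_{22}\p_rV$. Hence $\p_rV|_{r=0}$ is flat at $t=0$, and so is $\la|_{r=0}$ by assumption.
Consequently,
\[
  U\app=\bigl(\la-\la|_{r=0},\ V-r\,\p_rV|_{r=0}\bigr)
\]
is sonic near $\mathbf o$, and $e=\cP(U\app)$ is flat at $t=0$. We apply Proposition~\ref{core} with
$f=-e$ for $t\geq0$ and $f=0$ for $t\leq0$. This gives the local solution.

Finally, let $U$ be any sonic solution. The asserted expansion is its Taylor series in $r$. We
apply $\ell(U)$ to the system and use that $\la(U)\,\ell\,\p_xU\to a^2/2$ as $r\to0$. This gives
\eqref{amp}. By \eqref{ode}, the Taylor coefficients of $U$ up to order $k$, together with their
tangential derivatives, determine the coefficient of order $k+1$.
\end{proof}

\appendix

\section{Some standard material}

\subsection{The non-characteristic mixed problem}

We use the following classical result, see \cite{Gu}, \cite[Appendix~A]{Sc}, or
\cite[Chapter~11]{BGS}.

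\begin{prop}\label{classical}
Consider a symmetrizable system
\[
  \p_tW+A\p_xW+B\p_yW+DW=f\qquad\text{on }(\ve,\infty)\times\T^d,
\]
whose coefficients and symmetrizer $S$ are $C^\infty$ in $(t,x,y,W)$ and independent of $x$ for
large $x$. Suppose that, for $x=\ve$ and $W_1=0$, the matrix $A$ is invertible with exactly one
positive eigenvalue, and that $SA$ is negative definite on $\{0\}\times\R^{N-1}$. Let $f$ be
$C^\infty$, vanish for $t\leq0$, and have bounded support in $x$. Then there is a unique local
$C^\infty$ solution with $W_1|_{x=\ve}=0$ and $W|_{t\leq0}=0$. It can be continued as long as it
stays in a compact subset of the state space and each of its derivatives stays bounded.
\end{prop}

\subsection{Fuchsian equations}

The next two lemmas are well known, compare \textsc{Rendall} \cite{Re2}.

\begin{lem}\label{fpde}
Consider the system
\[
  t\,\p_tW+\sum_iC_i(t,z,W)\,\p_{z_i}W+D(t,z,W)W=f,\qquad t\geq0,\ z\in\R^p.
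\]
Suppose that, for $|W|\leq\delta_0$, it is uniformly symmetrizable and that all derivatives of the
coefficients and of the symmetrizer are bounded. Let $f\in C_c^\infty([0,1]\times\R^p)$ be flat at
$t=0$. Then, for some $T>0$, there is a solution $W\in C^\infty([0,T];H^\infty(\R^p))$ that is flat
at $t=0$.
\end{lem}

\begin{proof}
Solve the system for $t\geq\ve$ with $W(\ve)=0$. As long as $\|W\|_{C^1}\leq\delta_0$, the usual
energy estimates give
\[
  t\,\frac d{dt}\|W\|_{H^m}\leq C_m\bigl(\|W\|_{H^m}+\|f\|_{H^m}\bigr)
\]
for equivalent norms defined by the symmetrizer. Hence
\[
  \|W(t)\|_{H^m}\leq C\int_\ve^t(t/t')^{C_m}\|f(t')\|_{H^m}\,\frac{dt'}{t'}\leq C_{m,k}\,t^k
\]
for all $m$ and $k$, uniformly in $\ve$. So the solutions exist up to a time $T$ independent of
$\ve$. The equation gives the same bounds for the time derivatives, and a subsequence converges as
$\ve\to0$.
\end{proof}

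\begin{lem}\label{fode}
Let $\mu>0$, and let $f$ and $\Phi$ be smooth for $0\leq t\leq T_0$, $y$ in a closed ball, and
$v\in\R$. Then the equation
\[
  t\,\p_tv+\mu v=f(t,y)+t\,\Phi(t,y,v)
\]
has a smooth solution for small $t\geq0$. If $\Phi$ is affine in $v$, then it exists up to $T_0$.
\end{lem}

\begin{proof}
There is a formal power series solution in $t$, because $j+\mu\neq0$ for $j\geq0$. We sum it by
Borel's lemma and remove the flat error by Lemma~\ref{fpde}. For $t>0$, the equation is a regular
ordinary differential equation.
\end{proof}

\end{document}
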